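# Quartic law for the soft modes of a mean-field glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hessian at the ground state of $N$ anharmonic oscillators with random stiffnesses, Gaussian couplings of strength $J$ and a constant field $h$. Using the replica method, Bouchbinder, Lerner, Rainone, Urbani and Zamponi predicted that on a line in the $(h,J)$-plane this model has the $\omega^4$ density of localized vibrational modes seen in structural glasses. We prove the prediction at every point of that line. The number of frequencies below $\omega$ is $(1+o(1))AN\omega^5$ whenever $N^{-1/5}\ll\omega\ll1$, with an explicit constant $A$. The lowest frequencies, multiplied by $N^{1/5}$, converge to a Poisson process, so the smallest one has a Weibull limit with exponent $5$. Each of the lowest modes puts an explicit positive fraction of its mass on a single oscillator.

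*AMS Subject Classification (2020)*: 60B20, 60G70, 82B44, 82D30

## 1 Introduction

The vibrational frequencies of a solid are the square roots of the eigenvalues of the Hessian of its energy at a minimum. In a crystal, the low frequencies belong to sound waves. Simulations of glasses show an additional family of soft modes. They have a localized core, and their density $D(\omega)$ is proportional to $\omega^4$ for a wide range of interactions [LDB, LB]. Deriving this law from an interacting Hamiltonian is a basic problem in the theory of glasses.

We consider the mean-field energy
$$H(x)=\sum_{i=1}^N\Big(\frac{\kappa_i}{2}x_i^2+\frac{x_i^4}{24}-hx_i\Big)-J\sum_{i<j}W_{ij}x_ix_j,\qquad x\in\mathbb R^N, \tag{1.1}$$
with random stiffnesses $\kappa_i$ and Gaussian couplings $W_{ij}$. It goes back to Kühn and Horstmann [KH] and to Gurevich, Parshin and Schober [GPS], and is called the KHGPS model [RUZLB].

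Bouchbinder, Lerner, Rainone, Urbani and Zamponi [BLRUZ] analyzed its ground state by the non-rigorous replica method. They found that the spectral gap of the Hessian closes on a critical line. On the part of this line where the so-called replicon is positive, they predicted $D(\omega)\sim\omega^4$ and localized modes. To our knowledge, this prediction has not been proved for any value of the parameters.

The Hessian of (1.1) is a diagonal matrix plus a Wigner matrix. If the two were independent, its lowest eigenvalues could be studied as in the work of Lee and Schnelli [LS] and of Kwak, Lee and Park [KLP]. Here, however, the diagonal is a function of the global minimizer of a non-convex energy built from the same Wigner matrix. The dependence is hard to treat perturbatively. The softest oscillators feel an effective force of order $N^{-3/5}$, whereas a single coupling has size $N^{-1/2}$.

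**Main contribution**

At every point of the quartic line (Definition 2.2), we prove the following for the exact ground state.

- The quartic law holds on all scales $N^{-1/5}\ll\omega\ll1$ (Theorem 2.3).
- The lowest eigenvalues follow the order statistics of the local stiffnesses and have a Poisson limit (Theorem 2.4).
- Each of the lowest modes condenses on one oscillator, with a mass equal to the replicon (Theorem 2.5).

We do not treat the part of the critical line where the replicon vanishes, or the glassy phase beyond the line.

**Main idea of the proof**

In the first step, we study a planted model in which a critical point is prescribed and the local stiffnesses $a_i$ are independent. Here we use the key idea of [KLP], which that paper develops from [LS]. The density of $a_i$ vanishes like $t^{3/2}$, so the second moment $R=J^2\mathbb E a_i^{-2}$ is finite. The inequality $R<1$ then takes the place of the usual stability estimate at a square-root edge. It makes the subordination function linear at the edge, with slope $1/(1-R)$. Since the fluctuations $N^{-1/2}$ are smaller than the spacing $N^{-2/5}$ of the smallest $a_i$, the lowest eigenvalues are these order statistics multiplied by $1-R$.

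In the second step, we apply the same mechanism to the energy itself. The inequality $R<1$ gives a margin in a Gaussian comparison that beats all errors of order $N^{-1/2}$. Together with the convexity of a function of one variable, this shows that the planted point is the global minimizer.

In the last step, we compute the Kac–Rice density of critical points relative to the planted model, up to a factor $1+o(1)$. Its limit has mean exactly one. The typical planted configurations therefore carry all the probability of the true ground state, and no estimate on atypical critical points is needed.

**Related works**

Weibull limits and partial localization for deformed Wigner matrices were proved in [LS]. The order statistics theorem for sample covariance matrices is in [KLP]. In both papers the diagonal is independent of the noise. Campbell, Luh and O'Rourke [CLO1, CLO2] obtained Poisson edge statistics for random Laplacians, whose diagonal is a linear function of the noise.

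The Kac–Rice formula has been used to study minima of isotropic Gaussian landscapes [BCNS, XZ], the elastic manifold [BBM] and the TAP free energy [FMM]. Huang [Hu] used it to compare a perceptron with a planted model at exponential precision. Our transfer step is a form of Le Cam's first lemma. The use of the Sudakov–Fernique inequality after conditioning follows Celentano [Ce], and the resolvent flow in Section 5 is the method of characteristics [HL, SW]. For related predictions in physics, see [FU, FNPR].

**Organization of the paper**

Section 2 contains the model and the results. Section 3 introduces the planted model. In Section 4 we deduce the theorems from three propositions, which are proved in Sections 5 and 6. Two deterministic facts are proved in the appendices.

## 2 Definition and Results

### 2.1 Definition of the model

**Definition 2.1.** Fix $h,J>0$. Let $W$ be a real symmetric $N\times N$ matrix with zero diagonal and independent $\mathcal N(0,1/N)$ entries above the diagonal. Let $\kappa_1,\dots,\kappa_N$ be independent copies of a random variable $\kappa$, independent of $W$. We assume that $\kappa$ has a bounded density $p$, supported on a compact interval with left endpoint $\chi>0$, and that $p$ has a right limit $p(\chi)>0$ at $\chi$.

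Let $x^*$ be a global minimizer of (1.1), and let
$$M=\nabla^2H(x^*)=\operatorname{diag}\big(\kappa_i+\tfrac12(x_i^*)^2\big)-JW .$$
We write $0\le\lambda_1\le\dots\le\lambda_N$ for its eigenvalues, $\psi_j$ for its unit eigenvectors and $\omega_j=\sqrt{\lambda_j}$ for the frequencies. The *local stiffnesses* are $a_i=\kappa_i-\chi+\frac12(x_i^*)^2$. The indices $i_1,i_2,\dots$ are chosen so that $a_{i_1}\le a_{i_2}\le\cdots$.

The uniform distribution on an interval of positive numbers is the standard example for $\kappa$.

### 2.2 Assumptions on $h$ and $J$

For $k,f\in\mathbb R$, set
$$F(k,f)=\max_{x\in\mathbb R}\Big(fx-\frac k2x^2-\frac{x^4}{24}\Big).$$
For $f\ne0$ the maximizer $X(k,f)$ is unique. It has the sign of $f$ and solves $kx+x^3/6=f$.

**Definition 2.2 (Quartic line).** For $q>0$, let $g\sim\mathcal N(0,J^2q)$ be independent of $\kappa$, and put
$$x=X(\kappa-\chi,h+g),\qquad a=\kappa-\chi+x^2/2 .$$
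The pair $(h,J)$ lies on the *quartic line* if, for some $q>0$,
$$\mathbb Ex^2=q,\qquad J^2\,\mathbb Ea^{-1}=\chi,\qquad R:=J^2\,\mathbb Ea^{-2}<1. \tag{2.1}$$
The *replicon* is $\Lambda=1-R$.

The two equalities are the replica symmetric equations at the point where the reaction of the system cancels the smallest bare stiffness. In Appendix B we check that for every sufficiently large $h$ there is a $J$ with $(h,J)$ on the quartic line.

From now on we assume (2.1), and we set
$$c_0=\frac{4\sqrt2}{5}\,p(\chi)\,\frac{e^{-h^2/(2J^2q)}}{\sqrt{2\pi J^2q}},\qquad A=c_0\Lambda^{-5/2}.$$

### 2.3 Main results

The first result is the integrated form of the law $D(\omega)\sim5A\omega^4$.

**Theorem 2.3.** *With probability tending to one, $H$ has a unique global minimizer. If $\omega=\omega(N)$ satisfies $\omega\to0$ and $N^{1/5}\omega\to\infty$, then*
$$\frac{\#\{j:\omega_j\le\omega\}}{N\omega^5}\longrightarrow A\qquad\text{in probability.}$$

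Since $\omega$ may tend to zero arbitrarily slowly, the same limit holds if first $N\to\infty$ and then $\omega\to0$. The second result describes the remaining scale.

**Theorem 2.4.** *For every fixed $j$,*
$$N^{2/5}(\lambda_j-\Lambda a_{i_j})\longrightarrow0\qquad\text{in probability.} \tag{2.2}$$
*The point process $\sum_j\delta_{N^{1/5}\omega_j}$ converges in distribution to the Poisson process on $[0,\infty)$ with intensity $5As^4\,ds$. In particular,*
$$\mathbb P(N^{1/5}\omega_1\le s)\longrightarrow1-e^{-As^5},\qquad s\ge0 .$$

The third result concerns the modes.

**Theorem 2.5.** *For every fixed $j$, in probability,*
$$\psi_j(i_j)^2\longrightarrow\Lambda,\qquad\max_{i\ne i_j}|\psi_j(i)|\longrightarrow0. \tag{2.3}$$
*Consequently $\sum_i\psi_j(i)^4\to\Lambda^2$.*

## 3 Preliminaries

### 3.1 Notations

The abbreviation w.h.p. means with probability tending to one. The symbols $o_P$ and $O_P$ denote convergence to zero and boundedness in probability. Constants $c,C>0$ do not depend on $N$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm.

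The substitution $x=J^{1/2}\tilde x$, $\kappa=J\tilde\kappa$, $h=J^{3/2}\tilde h$ turns $H/J^2$ into the same model with coupling $1$. It preserves (2.1) and $\Lambda$, and divides $M$ and $a_i$ by $J$. **We therefore take $J=1$**, except in Appendix B.

### 3.2 A single oscillator

Let $g,x,a$ be as in Definition 2.2, and put $k=\kappa-\chi\ge0$ and $B=1/a$. Then $\partial x/\partial g=B$, $\mathbb EB=\chi$ and $\mathbb EB^2=R$.

Let $\varphi_q$ be the density of $g$. The pair $(k,x)$ has density $p(k+\chi)\,\varphi_q(kx+x^3/6-h)\,a$ on $\{k\ge0\}$. For given $a$, the variable $x$ ranges over an interval of length $2\sqrt{2a}$. Hence
$$\mathbb P(a\le t)=(c_0+o(1))\,t^{5/2}\qquad(t\to0). \tag{3.1}$$
By Hölder's inequality, $B^{9/4}$ times any polynomial in $|g|$ and $|x|$ is integrable. For $N$ independent copies, (3.1) and $|x|^3\le6|h+g|$ give
$$\max_iB_i=O_P(N^{2/5}),\qquad\sum_iB_i^3=O_P(N^{6/5}),\qquad\|x\|_\infty\le\sqrt{\log N}\ \text{ w.h.p.} \tag{3.2}$$
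For the second bound, truncate at a large multiple of $N^{2/5}$ and take expectations.

Define
$$\alpha=\frac{\mathbb E[Bxg]}{q},\qquad\beta=\mathbb E[Bx^2],\qquad\gamma=\frac{\mathbb E[B(g^2-q)]}{q^2},\qquad\Delta=(1-\alpha)^2-\beta\gamma .$$
Gaussian integration by parts gives
$$\mathbb E[xg]=q\chi,\quad\mathbb E[x^2g^2]=q^2(1+2\alpha),\quad\mathbb E[x^3g]=3q\beta,\quad\mathbb E[xg^3]=2q^2\chi+q\,\mathbb E[Bg^2]. \tag{3.3}$$

For $q'\ge0$, $c\in\mathbb R$ and a standard Gaussian $Z$ independent of $\kappa$, let
$$\mathcal D(q',c)=\frac{cq'}2-\mathbb EF\big(\kappa-c,\;h+\sqrt{q'}Z\big).$$
The next lemma is proved in Appendix A.

**Lemma 3.1.** *We have $\Delta>0$. For every $q'\ge0$ with $q'\ne q$, there is $c\in\mathbb R$ such that $\mathcal D(q',c)>\mathcal D(q,\chi)$.*

### 3.3 The planted model

Given $\kappa$, we parametrize $x\in\mathbb R^N$ bijectively by $g_i=(\kappa_i-\chi)x_i+x_i^3/6-h$. Put
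$$a_i=B_i^{-1}=\kappa_i-\chi+\frac{x_i^2}2,\qquad y=g+\chi x,\qquad\hat q=\frac{\|x\|^2}N,\qquad\hat\chi=\frac{x\cdot g}{\|x\|^2}.$$
Then $\nabla H(x)=y-Wx$, and the Hessian at $x$ is $M=\operatorname{diag}(a_i+\chi)-W$.

For fixed $x$, the Gaussian vector $Wx$ has covariance
$$\Sigma=\hat qI+\frac{xx^T}N-\frac2N\operatorname{diag}(x_i^2).$$
Since $u^T\Sigma u=N^{-1}\sum_{i<j}(u_ix_j+u_jx_i)^2$, this matrix is invertible if $N\ge3$ and no $x_i$ vanishes. In that case let $p_x$ be the density of $Wx$.

**Definition 3.2.** Under the *planted law* $\mathbb Q$, the pairs $(\kappa_i,g_i)$ are independent copies of $(\kappa,g)$. Given these pairs, $W$ has its original law conditioned on $Wx=y$.

By Gaussian regression, under $\mathbb Q$ we may write
$$W=W'+\frac{vx^T+xv^T}N-E,\qquad v=\Sigma^{-1}(y-W'x),\qquad E=\frac2N\operatorname{diag}(v_ix_i), \tag{3.4}$$
where $W'$ has the unconditioned law and is independent of $(\kappa,g)$. We have $\hat q-q=O_P(N^{-1/2})$, $\hat\chi-\chi=O_P(N^{-1/2})$ and $\|v\|=O_P(\sqrt N)$. Hence
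$$\|E\|_F\le N^{-1/2}\log N\qquad\text{w.h.p.} \tag{3.5}$$

### 3.4 Two Gaussian tools

The weighted Kac–Rice formula [AW, Theorem 6.4 and Proposition 6.5] states that, given $\kappa$, for $\Phi\ge0$,
$$\mathbb E\sum_{x:\nabla H(x)=0}\Phi(\kappa,x,W)=\int p_x(y)\,\mathbb E\big[\,|\det M|\,\Phi(\kappa,x,W)\bigm|Wx=y\big]\,dx .$$
On both sides, $x$ ranges over the vectors with no zero coordinate. Both sides are measures in $(x,W)$, so the formula extends from continuous to Borel $\Phi$.

Let $\mathcal G$ be the set of triples $(\kappa,x,W)$ for which $x$ is the unique global minimizer. Since $dx_i=B_i\,dg_i$, we obtain
$$\mathbb E\big[(\Phi\mathbf 1_{\mathcal G})(\kappa,x^*,W)\big]\ge\mathbb E_{\mathbb Q}\big[L_N\Phi\mathbf 1_{\mathcal G}\big],\qquad L_N=|\det M|\,p_x(y)\prod_i\frac{B_i}{\varphi_q(g_i)}. \tag{3.6}$$

We also use the Sudakov–Fernique inequality [AT, Theorem 2.2.3]. If two bounded Gaussian processes have the same mean function and $\mathbb E(X_w-X_{w'})^2\le\mathbb E(Y_w-Y_{w'})^2$ for all $w,w'$, then $\mathbb E\sup X\le\mathbb E\sup Y$.

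## 4 Proof of Main Results

The argument has three inputs, all concerning $\mathbb Q$.

- Proposition 4.1 describes the lowest eigenvalues and eigenvectors.
- Proposition 4.2 gives the asymptotics of the density $L_N$.
- Proposition 4.3 says that the planted point is the ground state.

We state them first. We then show that the limit of $L_N$ has mean one, and transfer the conclusions to $\mathbb P$.

### 4.1 Properties of the planted model

**Proposition 4.1.** *Under $\mathbb Q$, the matrix $M$ is positive definite w.h.p., and (2.2) and (2.3) hold. If $t\to0$ and $N^{2/5}t\to\infty$, then $\#\{j:\lambda_j\le t\}=(1+o_P(1))ANt^{5/2}$.*

Consider the normalized sum of centered, square integrable vectors
$$\zeta_N=(U,V,T,Y)=\frac1{\sqrt N}\sum_i\Big(\frac{x_i^2}q-1,\ \ B_i-\chi,\ \ \frac{g_i^2}q-1,\ \ \frac{x_ig_i}q-B_i\Big),$$
and the function
$$\mathcal L(U,V,T,Y)=\frac{\Delta}{\sqrt{2\Lambda}}\exp\Big(\frac{UT}2-\frac{U^2}4+\frac{(Y+V-\chi U)^2}4-\frac{V^2}{2\Lambda}\Big).$$

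**Proposition 4.2.** *On an extension of the planted probability space, there is a random variable $\mathcal Z>0$ with $\mathbb E_{\mathbb Q}[\mathcal Z\mid\kappa,g]=1$ and $\mathbb E_{\mathbb Q}\mathcal Z^2\le C$ such that*
$$L_N=(1+o_P(1))\,\mathcal Z\,\mathcal L(\zeta_N).$$

**Proposition 4.3.** *We have $\mathbb Q(\mathcal G)\to1$.*

Propositions 4.1 and 4.2 are proved in Section 5, and Proposition 4.3 in Section 6.

### 4.2 The total mass

Let $\zeta$ be the Gaussian limit of $\zeta_N$ under $\mathbb Q$.

**Lemma 4.4.** *We have $\mathbb E\mathcal L(\zeta)=1$.*

*Proof.* Write $\zeta=(U,V,T,Y)$, $\mathbf p=(T,Y)^T$ and $\mathbf r=(U/2,V/\Lambda)^T$. By (3.3),
$$\Gamma:=\mathbb E\,\mathbf p\mathbf p^T=\begin{pmatrix}2&2\chi\\2\chi&1+R\end{pmatrix},\qquad K:=\mathbb E\,\mathbf r\mathbf p^T=\begin{pmatrix}\alpha&\beta/q\\q\gamma/\Lambda&(\alpha-R)/\Lambda\end{pmatrix}.$$
The matrix $\Gamma$ is positive definite because $\chi^2\le R<1$. Define $\tilde\Gamma$ by $\tilde\Gamma^{-1}=\Gamma^{-1}-\frac12e_2e_2^T$. It is positive definite too, and $\det\tilde\Gamma=2\det\Gamma/\Lambda$.

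Expanding the right side verifies the identity
$$\frac{UT}2-\frac{U^2}4+\frac{(Y+V-\chi U)^2}4-\frac{V^2}{2\Lambda}-\frac12\mathbf p^T\Gamma^{-1}\mathbf p=-\frac12(\mathbf p-\Gamma\mathbf r)^T\tilde\Gamma^{-1}(\mathbf p-\Gamma\mathbf r).$$
In terms of centered Gaussian densities, it says that
$$\mathcal L\,\varphi_\Gamma(\mathbf p)=\frac\Delta\Lambda\,\varphi_{\tilde\Gamma}(\mathbf p-\Gamma\mathbf r).$$
Now $\mathbf r=K\Gamma^{-1}\mathbf p+\mathbf r'$ with $\mathbf r'$ independent of $\mathbf p$. Integrating over $\mathbf p$ for fixed $\mathbf r'$ gives $\mathbb E\mathcal L=(\Delta/\Lambda)\,|\det(I-K)|^{-1}$. Finally, $\det(I-K)=\Delta/\Lambda>0$. ∎

### 4.3 Proof of Theorems 2.3, 2.4 and 2.5

Let $f\ge0$ be continuous with compact support in $[0,\infty)$, and put $\Phi_N=\exp(-\sum_if(N^{2/5}a_i))$. Let $\mu$ be the measure with $\mu[0,t]=c_0t^{5/2}$.

Write $\zeta^{(1)}$ for one summand of $\sqrt N\zeta_N$. For $\vartheta\in\mathbb R^4$, (3.1) gives
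$$\mathbb E\,e^{\mathrm i\vartheta\cdot\zeta^{(1)}/\sqrt N-f(N^{2/5}a)}=1-\frac1N\Big(\frac12\mathbb E(\vartheta\cdot\zeta^{(1)})^2+\int(1-e^{-f})\,d\mu+o(1)\Big).$$
Indeed, the cross term is at most $CN^{-1/2}\,\mathbb E[|\zeta^{(1)}|;\,a\le CN^{-2/5}]$, which is $o(1/N)$ by the Cauchy–Schwarz inequality. Thus, under $\mathbb Q$, the pair $(\zeta_N,\Phi_N)$ converges in law to an independent pair $(\zeta,\Phi_\infty)$. Here $\Phi_\infty$ is the same functional of a Poisson process with intensity $\mu$.

Let $\mathcal A_N$ be any sets of triples $(\kappa,x,W)$ with $\mathbb Q(\mathcal A_N)\to1$, and fix $n>0$. By (3.6) and Propositions 4.2 and 4.3,
$$\mathbb E[\Phi_N\mathbf 1_{\mathcal A_N\cap\mathcal G}]\ge\mathbb E_{\mathbb Q}\big[\mathcal Z\,(\mathcal L(\zeta_N)\wedge n)\,\Phi_N\big]-o(1).$$
The error is $o(1)$ because $\mathcal Z$ is bounded in $L^2$. Conditioning on $(\kappa,g)$ removes $\mathcal Z$. Let $N\to\infty$ and then $n\to\infty$. By Lemma 4.4,
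$$\liminf\mathbb E[\Phi_N\mathbf 1_{\mathcal A_N\cap\mathcal G}]\ge\mathbb E\Phi_\infty. \tag{4.1}$$
The same argument applies to $1-\Phi_N$.

For $f=0$, (4.1) gives $\mathbb P(\mathcal A_N\cap\mathcal G)\to1$. So the ground state is unique w.h.p., and every conclusion of Proposition 4.1 holds under $\mathbb P$. This proves Theorem 2.3, Theorem 2.5 and (2.2).

The bounds for $\Phi_N$ and $1-\Phi_N$ together give $\mathbb E\Phi_N\to\mathbb E\Phi_\infty$. Hence $\sum_i\delta_{N^{2/5}a_i}$ converges under $\mathbb P$ to the Poisson process with intensity $\mu$. The image of $\mu$ under $t\mapsto\sqrt{\Lambda t}$ is $5As^4\,ds$, so the rest of Theorem 2.4 follows from (2.2). ∎

## 5 Estimates on the Hessian

### 5.1 An independent diagonal

The next lemma is the form in which we use the condition $R<1$ of [LS, KLP].

**Lemma 5.1.** *Let $b_1,\dots,b_N>0$ be deterministic, with mean $\bar b$. Suppose that*
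$$\frac1N\sum_ib_i^2\to R<1,\qquad\theta:=\Big(\sum_ib_i^3\Big)^{1/3}=o(\sqrt N).$$
*Then $\operatorname{diag}(b_i^{-1}+\bar b)-W'$ is positive definite w.h.p. Its inverse $G$ satisfies, for any deterministic $u\ne0$,*
$$\operatorname{Tr}G^3=(\Lambda^{-3}+o_P(1))\,\theta^3,\qquad\sum_i(G_{ii}-b_i)^2=o_P(\theta^2), \tag{5.1}$$
$$u^TGu=(1+o_P(1))\sum_ib_iu_i^2,\qquad\|Gu\|^2=(\Lambda^{-1}+o_P(1))\sum_ib_i^2u_i^2, \tag{5.2}$$
$$\det G^{-1}=(1+o_P(1))\,\Lambda^{-1/2}\,\mathcal Z\,e^{N\bar b^2/2}\prod_ib_i^{-1}. \tag{5.3}$$
*Here $\mathcal Z>0$ is defined on an extended space, with $\mathbb E\mathcal Z=1$ and $\mathbb E\mathcal Z^2\le e^{4/\Lambda}$.*

*Proof.* Let $(W_t)_{0\le t\le1}$ be a symmetric matrix Brownian motion with zero diagonal and $W_1=W'$. Put
$$G_t=\big(\operatorname{diag}(b_i^{-1})+t\bar b-W_t\big)^{-1},\qquad m=\frac{\operatorname{Tr}G_t}N,\qquad\rho=\frac{\operatorname{Tr}G_t^2}N,\qquad\varepsilon=\frac\theta{\sqrt N}.$$
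Let $\tau$ be the first time at which $\operatorname{Tr}G_t^3\ge2\Lambda^{-3}\theta^3$ or $\rho\ge2/\Lambda$, with $\tau=1$ if there is none. Up to time $\tau$, the matrix $G=G_t$ is positive definite and $\|G\|\le C\theta$. All estimates below are uniform on $[0,\tau]$.

For a symmetric matrix $S$, the quadratic variation of $\operatorname{Tr}(S\,dW)$ is at most $2N^{-1}\operatorname{Tr}S^2\,dt$. Moreover,
$$dW\,S\,dW=\big(N^{-1}\operatorname{Tr}S+\mathcal R[S]\big)dt,\qquad\mathcal R[S]=N^{-1}(S-2\operatorname{diag}S).$$
The map $\mathcal R$ has norm at most $3/N$ in every Schatten norm. Itô's formula gives
$$dG=G\,dW\,G+G\Omega G\,dt,\qquad dG\,dG=G\big(\rho+\mathcal R[G^2]\big)G\,dt, \tag{5.4}$$
where $\Omega=m-\bar b+\mathcal R[G]$.

By (5.4), the drift of $m$ is $(m-\bar b)\rho+O(\theta^3/N^2)$, and its quadratic variation is $O(\theta^4/N^3)$. Since $m=\bar b$ at time zero, the Doob and Grönwall inequalities yield $m-\bar b=O_P(\varepsilon^2N^{-1/2})$. Therefore
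$$\theta\|\Omega\|+\|\mathcal R[G^2]\|=O_P(\varepsilon^2). \tag{5.5}$$
It follows that $\rho$ has drift $\rho^2+O_P(\varepsilon^2)$ and quadratic variation $O(\varepsilon^6)$. Thus $\rho=R/(1-tR)+o_P(1)$.

Next let $P$ be one of $\operatorname{Tr}G^3$, $u^TGu$ and $u^TG^2u$, and let $n$ be $3$, $0$ and $1$ respectively. By (5.4) and (5.5), $dP/P$ has drift $n\rho+O_P(\varepsilon^2)$. Its quadratic variation is $O(\|G\|^2/N)=O(\varepsilon^2)$. Hence
$$P_t=(1+o_P(1))(1-tR)^{-n}P_0 .$$
In particular, neither threshold is reached w.h.p. This proves positivity, (5.2) and the first part of (5.1).

Consider the vector $(G_{ii})_i$. Its martingale part has total quadratic variation at most $2N^{-1}\sup_t\operatorname{Tr}G^4\le C\varepsilon^2\theta^2$. Its drift has norm at most $\|\Omega\|(\operatorname{Tr}G^4)^{1/2}=O_P(\varepsilon^2\theta)$. This proves the second part of (5.1).

Finally, let $\mathcal M_t=-\int_0^t\operatorname{Tr}(G\,dW)$ and $\delta=N^{-1}\sum_iG_{ii}^2$. Then $d\langle\mathcal M\rangle=2(\rho-\delta)\,dt$, and
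$$\begin{aligned}d\log\det G^{-1}&=d\mathcal M+\Big(N\bar bm-\frac{Nm^2+\rho-2\delta}2\Big)dt\\&=d\mathcal M-\frac12d\langle\mathcal M\rangle+\frac12\big(N\bar b^2-N(m-\bar b)^2+\rho\big)dt .\end{aligned}$$
This gives (5.3) with $\mathcal Z=\exp(\mathcal M_\tau-\frac12\langle\mathcal M\rangle_\tau)$. The moment claims hold because $\langle\mathcal M\rangle_\tau\le4/\Lambda$. ∎

By conditioning and passing to subsequences, the lemma also applies when $b$ and $u$ are independent of $W'$ and the hypotheses hold in probability.

In the rest of this section we work under $\mathbb Q$. Put
$$M'=\operatorname{diag}(a_i+\chi)-W',\qquad G'=(M')^{-1},\qquad\bar b_s=\frac1N\sum_i\frac1{a_i+s}.$$
For $b_i=(a_i+s)^{-1}$, the matrix in Lemma 5.1 is $M'+s+\bar b_s-\chi$.

By (3.2), the function $s+\bar b_s-\chi$ has derivative $\Lambda+o_P(1)$ uniformly on $|s|\le N^{-0.45}$. At $s=0$ it equals $V/\sqrt N$. So w.h.p. it vanishes at a point
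$$s_*=-(1+o_P(1))\frac V{\Lambda\sqrt N}.$$
Lemma 5.1 therefore applies to $G'$, with $b_i=(a_i+s_*)^{-1}=(1+o_P(1))B_i$ uniformly in $i$. We take $\mathcal Z=1$ if $s_*$ does not exist. In particular, $M'$ is positive definite w.h.p. and $\|G'\|=O_P(N^{2/5})$.

Taylor expansion gives
$$\sum_i\log(1+s_*B_i)+\frac N2(\chi-s_*)^2=\frac{N\chi^2}2+\sqrt Ns_*V+\frac{N\Lambda s_*^2}2+o_P(1).$$
Hence (5.3) becomes
$$\det M'\prod_iB_i=(1+o_P(1))\,\Lambda^{-1/2}\mathcal Z\exp\Big(\frac{N\chi^2}2-\frac{V^2}{2\Lambda}\Big). \tag{5.6}$$

### 5.2 The effect of the conditioning

**Lemma 5.2.** *The matrix $M$ is positive definite w.h.p. Moreover,*
$$\|M^{-1}-G'\|=o_P(N^{2/5}),\qquad\frac{\det M}{\det M'}=\Delta e^{2\alpha}+o_P(1).$$

*Proof.* Let $\tilde M=M-E$. By (3.4), $\tilde M$ and $M'$ have the same compression to $x^\perp$. The inverse of this compression, extended by zero, is
$$G_\perp=G'-\frac{G'xx^TG'}{x^TG'x}.$$
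The determinant of the compression is $\det M'\cdot x^TG'x/\|x\|^2$.

We have $\tilde Mx=\tilde z:=z-Ex$, where $z_i=a_ix_i-g_i$. Put $S=x\cdot\tilde z-\tilde z^TG_\perp\tilde z$. The Schur complement formula gives
$$\frac{\det\tilde M}{\det M'}=\frac{S\,x^TG'x}{\|x\|^4},\qquad\tilde M^{-1}=G_\perp+\frac{(x-G_\perp\tilde z)(x-G_\perp\tilde z)^T}S .$$
By (3.2) and (3.5), both $\|Ex\|$ and $\|G'Ex\|$ are $o_P(1)$. We may thus replace $\tilde z$ by $z$, which is independent of $W'$. By (5.2) and polarization, in probability,
$$\frac{x^TG'x}N\to\beta,\qquad\frac{x^TG'z}N\to q(1-\alpha),\qquad\frac{x\cdot z-z^TG'z}N\to\mathbb E[xg-Bg^2]=-q^2\gamma .$$
So $S/N\to q^2\Delta/\beta>0$. It follows that $\tilde M$ is positive definite w.h.p. and $\det\tilde M/\det M'\to\Delta$.

By (5.2), $\|G'x\|+\|G'z\|=O_P(\sqrt N)$. Hence $\tilde M^{-1}-G'$ has rank at most two and norm $O_P(1)$. Since $\|\tilde M^{-1}\|\,\|E\|_F=o_P(1)$, the first two claims follow. For the same reason, and by (5.1),
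$$\log\frac{\det M}{\det\tilde M}=\operatorname{Tr}(G'E)+o_P(1)=\frac2N\sum_iB_ix_iv_i+o_P(1). \tag{5.7}$$

Let $\Sigma_0=\hat qI+xx^T/N$. Direct computation gives
$$\Sigma_0^{-1}y=\hat q^{-1}\Big(g+\frac{\chi-\hat\chi}2x\Big). \tag{5.8}$$
Also $x^TW'x=O_P(\sqrt N)$ and $\|\Sigma-\Sigma_0\|=o_P(1)$. Therefore $\|v-(g-W'x)/q\|=o_P(\sqrt N)$.

Given $(\kappa,g)$, the sum $\sum_iB_ix_i(W'x)_i$ is a centered Gaussian variable with variance $O_P(N)$. So (5.7) tends to $2\mathbb E[Bxg]/q=2\alpha$. ∎

### 5.3 Proof of Proposition 4.1

Let $\lambda_j'$ and $\psi_j'$ be the eigenvalues and eigenvectors of $M'$. Let $t\to0$ with $t\ge N^{-2/5}$, and put $s=\sigma t$ for a fixed $\sigma>0$. Then
$$s+\bar b_s-\chi=s-\frac sN\sum_i\frac1{a_i(a_i+s)}+\frac V{\sqrt N}=(\Lambda+o_P(1))\,s .$$
This is the linearity at the edge described in the introduction. Since $M'$ is positive definite w.h.p., Lemma 5.1 gives
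$$\sum_j\frac1{(\lambda_j'/\Lambda+s)^3}=(1+o_P(1))\sum_i\frac1{(a_i+s)^3},\qquad\sum_j\frac{\psi_j'(i_l)^2}{\lambda_j'/\Lambda+s}=\frac{\Lambda+o_P(1)}{a_{i_l}+s} \tag{5.9}$$
for every fixed $l$.

For $n\in\{1,3\}$, the functions $w\mapsto(w+1)^n/(w+\sigma)^n$ with $\sigma>0$ span a dense subspace of $C[0,\infty]$. Indeed, their derivatives in $\sigma$ at $\sigma=1$ give all powers of $(w+1)^{-1}$. Also, $\sum_i(1+a_i/t)^{-3}=O_P(Nt^{5/2})$ by (3.1). Hence (5.9) implies, for continuous $f$ with compact support in $[0,\infty)$,
$$\sum_jf\Big(\frac{\lambda_j'}{\Lambda t}\Big)=\sum_if\Big(\frac{a_i}t\Big)+o_P(Nt^{5/2}), \tag{5.10}$$
$$\sum_j\psi_j'(i_l)^2f\Big(\frac{\lambda_j'}{\Lambda t}\Big)=\Lambda f\Big(\frac{a_{i_l}}t\Big)+o_P(1). \tag{5.11}$$

Suppose first that $N^{2/5}t\to\infty$. Then (5.10), (3.1) and Chebyshev's inequality give the asserted eigenvalue count for $M'$. The count also holds for $M$, because $M-M'-E$ has rank at most two and $\|E\|=o_P(t)$.

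Now take $t=N^{-2/5}$. The points $a_i/t$ converge to a Poisson process with intensity $\mu$, whose points are positive, distinct and tend to infinity. Thus (5.10) gives (2.2) for $M'$. It then follows from (5.11) that $\psi_j'(i_l)^2\to\Lambda\delta_{jl}$ for fixed $j,l$.

For the other coordinates, (5.1) gives, uniformly in $i\notin\{i_1,\dots,i_n\}$,
$$\psi_j'(i)^2\le\lambda_j'G'_{ii}\le\frac{2a_{i_j}}{a_{i_n}}+o_P(1).$$
This tends to zero in probability as $N\to\infty$ and then $n\to\infty$. So (2.3) holds for $M'$.

Any fixed number of the top eigenvalues of $N^{-2/5}G'$ converge jointly in law to distinct positive limits. By Lemma 5.2, $N^{-2/5}\|M^{-1}-G'\|\to0$. The Weyl and Davis–Kahan inequalities now transfer (2.2) and (2.3) to $M$. ∎

### 5.4 Proof of Proposition 4.2

It remains to expand $p_x(y)$. We have $\Sigma=\Sigma_0-2N^{-1}\operatorname{diag}(x_i^2)$, and the last term has norm $O_P(N^{-1}\log N)$. Therefore
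$$\det\Sigma=2\hat q^Ne^{-2+o_P(1)}.$$
By (5.8) and (3.3),
$$y^T\Sigma^{-1}y=y^T\Sigma_0^{-1}y+2(1+2\alpha)+o_P(1),\qquad y^T\Sigma_0^{-1}y=\frac{\|g\|^2}{\hat q}+N\chi^2-\frac N2(\hat\chi-\chi)^2 .$$
We substitute
$$\hat q=q\Big(1+\frac U{\sqrt N}\Big),\qquad\|g\|^2=Nq\Big(1+\frac T{\sqrt N}\Big),\qquad\sqrt N(\hat\chi-\chi)=Y+V-\chi U+o_P(1).$$
A second order expansion gives
$$\frac{p_x(y)}{\prod_i\varphi_q(g_i)}=\frac1{\sqrt2}\exp\Big(-2\alpha-\frac{N\chi^2}2+\frac{UT}2-\frac{U^2}4+\frac{(Y+V-\chi U)^2}4+o_P(1)\Big).$$
Multiplying by (5.6) and by the ratio of determinants in Lemma 5.2 proves the proposition. ∎

## 6 Global minimality of the planted point

We continue to work under $\mathbb Q$. For $u\in\mathbb R^N$, write $u=tx+u_\perp$ with $u_\perp\perp x$. Put
$$r=\frac{\|u_\perp\|}{\sqrt N},\qquad d=\frac{\|u\|}{\sqrt N},\qquad\text{so that}\quad d^2=\hat qt^2+r^2 .$$
Define
$$\phi_i(w)=\frac{a_i}2w^2+\frac{x_i}6w^3+\frac{w^4}{24},\qquad\Psi(u)=\sum_i\phi_i(u_i)+\frac\chi2\|u\|^2-t\,g\cdot u .$$
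Since $a_i\ge x_i^2/2$, completing the square in two ways gives
$$\phi_i(w)\ge\max\{a_iw^2/6,\ w^4/72\}. \tag{6.1}$$

Using $Wx=g+\chi x$ and (3.4), we find
$$u^TWu=2t\,g\cdot u+N\hat qt^2(\chi-\hat\chi)+u_\perp^T(W'-E)u_\perp .$$
As $x$ is a critical point, it follows that w.h.p., for all $u$,
$$H(x+u)-H(x)\ge\Psi(u)-\tfrac12u_\perp^TW'u_\perp-N^{-0.49}\|u\|^2. \tag{6.2}$$

### 6.1 The comparison problem

**Lemma 6.1.** *Let $\xi\in\mathbb R^N$ be an independent standard Gaussian vector. Then w.h.p., for all $u$,*
$$\Psi(u)-r\,\xi\cdot u_\perp\ge N^{-0.42}\|u\|^2 .$$

*Proof.* Put $P(u)=N^{-1}(\Psi(u)-r\,\xi\cdot u)$. Since $\xi\cdot x=O_P(\sqrt N)$, it suffices to show that $P(u)\ge cN^{-0.41}d^2$ for all $u$, w.h.p.

Let $\phi_i^*(s;\eta)=\max_w(sw+\eta w^2/2-\phi_i(w))$. For any real $\eta$ and $\ell$,
$$P(u)\ge\frac{\chi+\eta}2d^2+\ell t\hat q-\frac1N\sum_i\phi_i^*(s_i;\eta),\qquad s_i=tg_i+r\xi_i+\ell x_i. \tag{6.3}$$
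We consider three ranges of $d$, separated by a small constant $d_0$ and a large constant $d_1$.

*Case 1: $0<d\le d_0$.* Choose
$$\eta=\max\{N^{-0.41},d^{2/3}\},\qquad\ell=tq(1-\alpha)/\beta .$$
By (3.2) we may assume that $\min_ia_i>12N^{-0.41}$. We have $|s_i|\le Cd\,n_i$, where $n_i=1+|g_i|+|\xi_i|+|x_i|$. We claim that
$$\phi_i^*(s_i;\eta)\le\tfrac12(B_i+\eta B_i^2)s_i^2+Cd^2\eta^{5/4}B_i^{9/4}n_i^3. \tag{6.4}$$

Suppose first that $a_i\ge12\eta$. By (6.1), any maximizer satisfies $|w|\le8B_i|s_i|$. Since $|x_i|\le\sqrt{2a_i}$,
$$\phi_i^*\le\frac{s_i^2}{2(a_i-\eta)}+CB_i^{5/2}|s_i|^3\le\tfrac12(B_i+\eta B_i^2)s_i^2+Cd^2n_i^3\big(\eta^2B_i^3+dB_i^{5/2}\big).$$
This implies (6.4), because $d\le\eta^{3/2}$ and $\eta B_i\le1$.

If instead $a_i<12\eta$, then $\eta=d^{2/3}$. By (6.1),
$$\phi_i^*\le C(\eta^2+|s_i|^{4/3})\le Cd^2\eta^{-1}n_i^3 .$$
This implies (6.4), because $\eta B_i>1/12$.

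We insert (6.4) into (6.3). The sums $N^{-1}\sum_iB_is_i^2$ and $N^{-1}\sum_iB_i^2s_i^2$ are quadratic forms in $(t,r)$ whose coefficients are averages of i.i.d. variables. These variables have finite variance in the first sum and finite mean in the second. Uniformly in $(t,r)$,
$$\frac1N\sum_iB_is_i^2=\chi r^2+(q\chi+q^2\gamma)t^2+2q\alpha t\ell+\beta\ell^2+O_P(N^{-1/2})d^2,$$
$$\frac1N\sum_iB_i^2s_i^2\le Rr^2+Ct^2+o_P(1)d^2 .$$
Also $N^{-1}\sum_iB_i^{9/4}n_i^3\le C$ w.h.p., and $N^{-1/2}=o(\eta)$. We conclude that
$$P(u)\ge\frac{q^2\Delta}{2\beta}t^2+\frac\eta2(\Lambda r^2-Ct^2)-\big(C\eta^{1/4}+o_P(1)\big)\eta d^2 .$$
Since $\Delta>0$ and $\Lambda>0$, this is at least $c\eta d^2$ if $d_0$ is small enough.

*Case 2: $d\ge d_1$.* By (6.1) and the Cauchy–Schwarz inequality, w.h.p. $P(u)\ge d^4/72-Cd^2$. This is at least $d^2$ if $d_1$ is large enough.

*Case 3: $d_0\le d\le d_1$.* W.h.p. all the corresponding pairs $(t,r)$ lie in a fixed compact set that does not contain the origin. For fixed $(\eta,\ell)$, the right side of (6.3) converges in probability to
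$$\mathcal B(\eta,\ell)=\frac{\chi+\eta}2(qt^2+r^2)+\ell tq-\mathbb E\phi^*(tg+r\xi+\ell x;\eta).$$
The convergence is locally uniform in $(t,r)$, because $\phi_i^*$ is convex in $s$. By compactness, it suffices to find for each $(t,r)\ne0$ one pair $(\eta,\ell)$ with $\mathcal B(\eta,\ell)>0$.

Let $g'=(1+t)g+r\xi$, which has variance $q'=(1+t)^2q+r^2$. The substitution $x'=x+w$ gives
$$\phi^*(tg+r\xi+\eta x;\eta)=F(k-\eta,h+g')-F(k,h+g)-(g'-g)x-\frac\eta2x^2 .$$
Since $\mathbb E(g'-g)x=tq\chi$, we obtain
$$\mathcal B(\eta,\eta)=\mathcal D(q',\chi+\eta)-\mathcal D(q,\chi).$$
If $q'\ne q$, Lemma 3.1 supplies an $\eta$ that makes this positive.

If $q'=q$, then $\mathcal B(0,0)=0$. With $x'=X(k,h+g')$,
$$\partial_\ell\mathcal B(0,0)=(1+t)q-\mathbb Exx'=\tfrac12\big(\mathbb E(x-x')^2-\mathbb E(g-g')^2\big).$$
Expand $x$ in Hermite polynomials of $g$, given $k$, and use $1-\varrho^n\le n(1-\varrho)$ for the correlation $\varrho$ of $g$ and $g'$. This gives $\mathbb E(x-x')^2\le R\,\mathbb E(g-g')^2$. The derivative is therefore at most $-\Lambda(qt^2+r^2)/2<0$. So $\mathcal B(0,\ell)>0$ for small negative $\ell$. ∎

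### 6.2 Proof of Proposition 4.3

Condition on $(\kappa,g)$, chosen so that the event of Lemma 6.1 has conditional probability at least $1/2$. This holds w.h.p.

For a unit vector $w\perp x$, define
$$\pi(w)=\inf\Big\{\frac{\Psi(u)-N^{-0.45}\|u\|^2}{\|u_\perp\|^2}:\ u_\perp\text{ is a positive multiple of }w\Big\}.$$
With conditional probability at least $1/2$,
$$\sup_w\big(N^{-1/2}\xi\cdot w-\pi(w)\big)\le-\tfrac12N^{-0.42}.$$
This supremum is $N^{-1/2}$-Lipschitz in $\xi$. By Gaussian concentration, its mean is at most $-\frac14N^{-0.42}$.

For unit vectors $w$ and $\tilde w$,
$$\mathbb E\big(\tfrac12w^TW'w-\tfrac12\tilde w^TW'\tilde w\big)^2\le\frac{1-(w\cdot\tilde w)^2}N\le\frac{\|w-\tilde w\|^2}N .$$
By the Sudakov–Fernique inequality, the mean of $\sup_w(\frac12w^TW'w-\pi(w))$ is also at most $-\frac14N^{-0.42}$. This supremum is $CN^{-1/2}$-Lipschitz in the standardized entries of $W'$, so it is negative w.h.p.

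By (6.2), we then have
$$H(x+u)-H(x)\ge(N^{-0.45}-N^{-0.49})\|u\|^2$$
whenever $u_\perp\ne0$, and by continuity for all $u$. Hence $x$ is the unique global minimizer. ∎

## Appendix A. Proof of Lemma 3.1

We show that $\mathcal E(q')=\max_c\mathcal D(q',c)$ is strictly convex on $(0,\infty)$. In this appendix $q'>0$ and $c\in\mathbb R$ are variables, and
$$\sigma=\sqrt{q'},\quad k=\kappa-c,\quad f=h+\sigma Z,\quad x=X(k,f),\quad B=(k+x^2/2)^{-1},\quad w=Bx^2 .$$
Note that $k$ may now be negative.

The map $f\mapsto X(k,f)$ is odd and increasing, with a jump at zero if $k<0$. On $(0,\infty)$ its derivative $B$ decreases to zero, and
$$x-Bf=Bx^3/3. \tag{A.1}$$
If $k\ge0$, then $w\le2$ and $w$ is nondecreasing in $|f|$. If $k<0$, then $x^2\ge-6k$, so $2\le w\le3$.

Let $\varphi$ be the standard Gaussian density, and set
$$\alpha=\frac{\mathbb E[BxZ]}\sigma,\qquad\beta=\mathbb Ew,\qquad\gamma=\frac1{\sigma^3}\,\mathbb E\int\varphi''\Big(\frac{f-h}\sigma\Big)X(k,df).$$
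At $(q',c)=(q,\chi)$ these agree with the constants of Section 3.2.

We differentiate in $c$ under the integral and in $q'$ on the Gaussian density. This shows that $\mathcal D$ is $C^2$, with
$$\partial_c\mathcal D=\frac{q'-\mathbb Ex^2}2,\qquad\partial_{q'}\mathcal D=\frac{c-\mathbb E[Zx]/\sigma}2,$$
$$\partial_c^2\mathcal D=-\beta,\qquad\partial_c\partial_{q'}\mathcal D=\frac{1-\alpha}2,\qquad\partial_{q'}^2\mathcal D=-\frac\gamma4 .$$
As $c$ increases over $\mathbb R$, $\mathbb Ex^2$ increases from $0$ to $\infty$. So the maximum over $c$ is attained at the unique point where $\mathbb Ex^2=q'$. At that point,
$$\mathcal E''=\frac{(1-\alpha)^2-\beta\gamma}{4\beta}.$$
By (A.1), and since $\mathbb E[\operatorname{sgn}f\mid|f|]=\tanh(h|f|/\sigma^2)$,
$$\Theta:=q'(1-\alpha)=\mathbb E\Big[\frac{Bx^4}3+hBx\Big]=\mathbb E\Big[w\Big(\frac{x^2}3+\frac{h\tanh(h|f|/\sigma^2)}{|x|}\Big)\Big]>0. \tag{A.2}$$
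We must prove that $\beta\sigma^4\gamma<\Theta^2$.

*Upper bound on $\gamma$.* Let $\nu=-dB$, a positive measure on $(0,\infty)$. Then
$$X(k,df)=2X(k,0+)\,\delta_0(df)+\int\mathbf 1_{|f|<\ell}\,df\,\nu(d\ell).$$
We have
$$I(\ell):=\int_{-\ell}^\ell\varphi''\Big(\frac{f-h}\sigma\Big)df=(h-\ell)\,\varphi\Big(\frac{h-\ell}\sigma\Big)-(h+\ell)\,\varphi\Big(\frac{h+\ell}\sigma\Big).$$
Thus $I(\ell)\le0$ exactly when $h\tanh(h\ell/\sigma^2)\le\ell$.

If $h\le\sigma$, this holds for all $\ell$, and also $\varphi''(h/\sigma)\le0$. Then $\gamma\le0$ and we are done.

Assume now that $h>\sigma$. Let $x_h$, $B_h$ and $w_h$ denote the values at $f=h$. We still have $I(\ell)\le0$ for $\ell\ge h$. For $\ell<h$ we use $\max\varphi''=2\varphi(\sqrt3)<0.18$. Integration by parts and (A.1) give
$$X(k,0+)+\int_0^h\ell\,\nu(d\ell)=x_h-hB_h=\frac{w_hx_h}3 .$$
Consequently,
$$\sigma^4\gamma\le0.12\,h\,\mathbb E[w_hx_h]. \tag{A.3}$$

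*Lower bound on $\Theta$.* For fixed $k$, let $Q_k=\mathbb E_Z[w;\,|f|\ge h]$. The event $|f|\ge h$ has probability at least $1/2$. The properties of $w$ listed above therefore give, for either sign of $k$,
$$Q_k\ge\tfrac25\,\mathbb E_Zw,\qquad Q_k\ge\tfrac13w_h .$$
On this event, $|x|\ge x_h$ and $\tanh(h|f|/\sigma^2)\ge\tau_0:=\tanh1$. Two applications of the arithmetic–geometric mean inequality give
$$\frac{x^2}3+\frac{h\tau_0}{|x|}\ge3\Big(\frac{h^2\tau_0^2}{12}\Big)^{1/3},\qquad\frac{x^2}3+\frac{h\tau_0}{|x|}\ge3|x|\Big(\frac{h\tau_0}{36}\Big)^{1/3}.$$
In (A.2), combine the first of these with the first bound on $Q_k$, and the second with the second. Multiplying the two results gives
$$\Theta^2\ge\frac2{15}\cdot\frac{9\tau_0}{432^{1/3}}\,h\beta\,\mathbb E[w_hx_h]>0.12\,h\beta\,\mathbb E[w_hx_h],$$
because $\tau_0>0.76$ and $432^{1/3}<7.56$. With (A.3), this proves $\mathcal E''>0$. In particular, $\Delta>0$.

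By (2.1) and (3.3), both first derivatives of $\mathcal D$ vanish at $(q,\chi)$. Hence $\mathcal E(q)=\mathcal D(q,\chi)$ and $\mathcal E'(q)=0$. Strict convexity proves the lemma for $q'>0$.

Finally, $F=fx/2+x^4/24$ gives
$$\mathcal D(q,\chi)=-\mathbb E[hx/2+x^4/24]<0,$$
whereas $\mathcal D(0,c)\to0$ as $c\to-\infty$. This covers $q'=0$. ∎

## Appendix B. The quartic line at large field

**Lemma B.1.** *For every sufficiently large $h$, there is $J>0$ such that $(h,J)$ lies on the quartic line.*

*Proof.* Let $k=\kappa-\chi$ and $\sigma=sh^{2/3}$, with $s$ in a compact subinterval of $(0,\infty)$. Put $f=h+\sigma Z$, $x=X(k,f)$ and $a=k+x^2/2$. As $h\to\infty$, uniformly in $s$,
$$\mathbb Ex^2\sim(6h)^{2/3},\qquad\mathbb Ea^{-n}\sim\big(2(6h)^{-2/3}\big)^n\quad(n=1,2).$$
The contribution of $f\ge h/2$ is handled by dominated convergence. On $f<h/2$, the density of $f$ is at most $e^{-ch^{2/3}}$. Moreover, $\int a^{-2}\,df=\int a^{-1}\,dx=\pi\sqrt{2/k}$ has finite mean. So this region is negligible.

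Thus $\sigma^2\mathbb Ea^{-1}/\mathbb Ex^2$, which is continuous in $s$, converges locally uniformly to $2\cdot6^{-4/3}s^2$. For large $h$ it therefore equals $\chi$ at some $s$ in a fixed compact interval.

Set $q=\mathbb Ex^2$ and $J=\sigma/\sqrt q$. The two equalities in (2.1) hold, and $R=\chi\,\mathbb Ea^{-2}/\mathbb Ea^{-1}\to0$. ∎
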